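\documentclass[aps,prd,preprint,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{mathrsfs}
\newcommand{\w}{\omega}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Nth}{N_{\rm th}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{The Onset of Hawking Radiation With and Without a Mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact formulas are derived for the rate of particle production when a null shell collapses to form a black hole. In (1+1)D, where the black hole is equivalent to an accelerating mirror, the rate for an arbitrary wave packet is a perfect square, so the approach to the Planck spectrum is monotonic. It is shown that this monotonicity holds if and only if the metric function is operator monotone, which is true for Schwarzschild and false for Reissner--Nordstr\"om and Kerr. In (3+1)D the rate is obtained for every angular momentum $\ell$ with the effective potential included. For a scalar field the term that gives all of the mirror's radiation cancels identically, and the radiation comes entirely from interference with the backscattered wave. For every $\ell\ge1$, low frequency packets overshoot the Hawking value by an arbitrarily large factor. The s-wave luminosity initially grows as $M^2/(3\pi u^4)$, whereas that of the mirror grows as $M/(3\pi|u|^3)$.
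\end{abstract}

\maketitle

\section{Introduction}

A mirror that accelerates toward a null line radiates at late times like a black hole~\cite{Hawking,FD}. Good, Anderson, and Evans~\cite{GAE} found a mirror for which the agreement holds at all times. Its Bogolubov coefficients are those of a null shell that collapses to a Schwarzschild black hole in (1+1)D~\cite{MP}. By numerical integration for selected wave packets they found a monotonic approach to the Planck spectrum, and they extended the correspondence to (3+1)D by dropping the effective potential from the mode equation. It is natural to ask whether the monotonic approach is an exact property, and how much of the mirror's history survives when the potential is restored.

The (1+1)D correspondence has since been extended to charged and rotating black holes~\cite{RN,Kerr}. The two-point function and detector rates for the null shell have been studied in~\cite{JL}, and the packet occupation numbers have been expanded at late times in~\cite{ACFG}. In (3+1)D with the potential, the {\it in} modes have been expanded in Schwarzschild modes~\cite{ASCF} and the outgoing flux has been found on the shell itself~\cite{OZ}. The relaxation of the s-wave luminosity has recently been computed numerically and by matched asymptotic expansions~\cite{SZAF}. Wilson~\cite{Wilson} posed as an open problem whether the occupation numbers always lie below their final values.

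Here we obtain results that are valid at all times. In (1+1)D we find the number of particles in an arbitrary packet explicitly, prove that it increases, and determine all null shell black holes with this property. We also show that for any Vaidya collapse the outgoing state is exactly the vacuum displaced by an explicit classical noise. In (3+1)D we derive an exact production rate for every $\ell$, for scalars and photons. It contains the mirror as a special case and shows precisely what the potential changes. We use it to prove that the monotonic approach is lost, and that for wave packets with $\ell\ge1$ the answer to Wilson's question is no.

Two ideas are borrowed from complex analysis. One is Loewner's theorem on monotone matrix functions~\cite{Loewner}. The other is that a logarithmic kernel changes by a perfect square along a Loewner flow, which is familiar from the coupling of such flows to the Gaussian free field~\cite{Sheffield}.

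In Sec.~II the production rates are derived. In Sec.~III they are applied to the time dependence of the spectrum, and in Sec.~IV to the energy flux. Sec.~V contains a summary. We set $\hbar=c=G=1$ and neglect backreaction.

\section{Production rates}

The two-dimensional part of the line element is
\be
ds^2=-f\,dv^2+2\,dv\,dr ,
\ee
with $f=1$ for $v<0$. For a Vaidya spacetime $f=1-2m(v)/r$, and for the Schwarzschild null shell $m=M\theta(v)$. The retarded time on $\mathscr I^+$ is $u=v-2r_*$, where $dr_*=dr/f$ in the final static region. For Schwarzschild we take $r_*=r+2M\log(r/2M-1)$, $\kappa=1/4M$, and $v_H=-4M$, as in~\cite{GAE} with $v_0=0$. The symbol $\psi$ denotes the massless field in (1+1)D. In (3+1)D it denotes the coefficient of a real spherical harmonic in $r\phi$. The field is in the {\it in} vacuum.

An outgoing wave packet is
\be
g(u)=\int_0^\infty\frac{d\w}{\sqrt{4\pi\w}}\,G(\w)e^{-i\w u},\qquad \int_0^\infty d\w\,|G|^2=1 .
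\label{packet}
\ee
We call it smooth if $G$ is infinitely differentiable with compact support in $(0,\infty)$. Let $g_\tau(u)=g(u-\tau)$, and let $N(\tau)$ be the mean number of particles in $g_\tau$. The corresponding annihilation operator is $2i\int du\,g_\tau^*\partial_u\psi$.

Let $K(u_1,u_2)$ be the two-point function of $\partial_u\psi$ on $\mathscr I^+$ minus its value in the {\it out} vacuum, and let $D=(\partial_{u_1}+\partial_{u_2})K$. Both kernels are real and symmetric. With a dot denoting $d/d\tau$,
\be
N=4\iint du_1du_2\,g_\tau(u_1)g_\tau^*(u_2)K,\qquad
\dot N=4\iint du_1du_2\,g_\tau(u_1)g_\tau^*(u_2)D .
\label{ND}
\ee
For a real test function $g$, the same expressions give the excess variance of the smeared field $2\int du\,g_\tau\partial_u\psi$ and its rate of change. The energy flux is $F(u)=K(u,u)$, so $F'(u)=D(u,u)$.

\subsection{(1+1)D collapse and its mirror}

Suppose that $f$ is static after some finite $v$, with $f=1+O(1/r)$, and that every ray reaching $\mathscr I^+$ comes from the flat region. The outgoing ray labeled by $u$ has a radius $r(u,v)$ obeying $\partial_vr=f/2$. In the flat region its retarded time is $p(u)=-2r(u,0)$. The {\it in} modes on $\mathscr I^+$ are proportional to $e^{-i\w p(u)}$, as they are for a mirror with ray tracing function $p$. For both systems, therefore,
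\be
K=-\frac1{4\pi}\,\partial_{u_1}\partial_{u_2}\log\frac{p(u_1)-p(u_2)}{u_1-u_2} .
\label{Kp}
\ee

Two rays $r_i=r(u_i,v)$ separate according to
\be
\partial_v\log|r_1-r_2|=\frac12L,\qquad L\equiv\frac{f(v,r_1)-f(v,r_2)}{r_1-r_2} .
\ee
The difference $r_2-r_1$ equals $[p(u_1)-p(u_2)]/2$ at $v=0$ and tends to $(u_1-u_2)/2$ as $v\to\infty$. Integrating over $v$ and using~\eqref{Kp} gives
\be
K=\frac1{8\pi}\,\partial_{u_1}\partial_{u_2}\int_0^\infty dv\,L .
\label{KL}
\ee

For a Vaidya spacetime $L=2m(v)/(r_1r_2)$ factorizes.\footnote{The variable $z=r-v/2$ obeys $\partial_vz=-m/(z+v/2)$, which is a chordal Loewner equation. For constant $m$ the driving function is linear, a case solved in~\cite{KNK}.} If $m\ge0$, then $K$ is the covariance of the $u$ derivative of
\be
\psi_{\rm cl}(u)=\int_0^\infty dv\,\sqrt{\frac{m(v)}{4\pi}}\,\frac{\xi(v)}{r(u,v)},
\label{noise}
\ee
where $\xi$ is a classical Gaussian white noise with $\langle\xi(v_1)\xi(v_2)\rangle=\delta(v_1-v_2)$. A Gaussian state with zero mean is fixed by its two-point function. Thus {\it the outgoing state of any such collapse, and of its mirror, is exactly the {\rm out} vacuum displaced by the random classical wave~\eqref{noise}.} In particular it is a mixture of coherent states.

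For a null shell with any static exterior $f(r)$, the radius $r(u,v)$ depends only on $v-u$. Then $(\partial_{u_1}+\partial_{u_2})L=-\partial_vL$, and~\eqref{KL} gives
\be
D=\frac1{8\pi}\,\partial_{u_1}\partial_{u_2}\frac{f(r_1)-f(r_2)}{r_1-r_2},\qquad r_i=r(u_i,0).
\label{DL}
\ee
For Schwarzschild, $r(u,0)=2M(1+W)$, where $W=W(e^{-\kappa(u-v_H)})$ is the Lambert function. Hence $D$ has rank one:
\be
D=\frac{\kappa}{4\pi}\,\sigma'(u_1)\sigma'(u_2),\qquad
\dot N=\frac\kappa\pi\left|\int du\,g_\tau\,\sigma'\right|^2,\qquad
\sigma\equiv\frac1{1+W}.
\label{rankone}
\ee

\subsection{(3+1)D collapse with the effective potential}

For the null shell in (3+1)D, $\psi$ is continuous at $v=0$. Outside the shell it obeys
\be
\partial_v\partial_r\psi=-\frac12\left[\partial_r^2-\frac{\ell(\ell+1)}{r^2}\right]\psi+M\cS\psi,\qquad
\cS\equiv\partial_r\frac1r\partial_r+\frac{\lambda}{r^3},
\label{wave}
\ee
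and inside it obeys the same equation with $M=0$. The effective potential is
\be
V_{\rm eff}=f\left[\frac{\ell(\ell+1)}{r^2}+\frac{2\lambda M}{r^3}\right].
\ee
The minimally coupled scalar has $\lambda=1$. Each photon polarization has $\lambda=0$ and $\ell\ge1$. The approximation $V_{\rm eff}=0$ of~\cite{GAE} corresponds to $\lambda=\ell=0$.

Consider the classical solution which equals a smooth packet $g_\tau$ on $\mathscr I^+$ and vanishes on the future horizon. Outside the shell it is a superposition of the usual stationary modes. In what follows, $\psi(r)$ is its value on the shell, which is zero for $r<2M$. Its value on $\mathscr I^-$ for $v>0$ is $h(v)$, the backscattered wave. The function $h$ decreases rapidly as $v\to\infty$. The function $\psi$ and its $r_*$ derivatives decrease rapidly as $r_*\to-\infty$. At large $r$, $\psi=h(0)+O(1/r)$, and this expansion can be differentiated.

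Let $H(v)$ be the value of the solution on all of $\mathscr I^-$, so that $H=h$ for $v>0$. Write
\be
H=\int_0^\infty\frac{d\w'}{\sqrt{4\pi\w'}}\left(\alpha\,e^{-i\w'v}+\beta\,e^{i\w'v}\right).
\ee
Then $N=\int d\w'|\beta|^2$ and $\int d\w'(|\alpha|^2-|\beta|^2)=1$. Since $\int dv\,H'=0$ and the Fourier transform of $\log|v|$ is $-\pi/|\w'|$,
\be
1+2N=-\frac2\pi\iint dv_1dv_2\,H'(v_1)^*H'(v_2)\log|v_1-v_2| .
\label{Nlog}
\ee
Also $\int dv\,\dot H'=0$, so a function of $v_2$ can be subtracted from the kernel after differentiating. This gives
\be
\dot N=-\frac2\pi\,\re\!\int dv\,\dot H'(v)^*\,T(v),\qquad
T(v)\equiv\int dv_2\,H'(v_2)\log\left|1-\frac v{v_2}\right| .
\label{NT}
\ee

We next find $H$ for $v<0$. The flat space solution that is regular at $r=0$ and has incoming data $H$ is
\be
\int_{v-2r}^vds\,H'(s)\,P_\ell\!\left(1-\frac{v-s}r\right).
\ee
Setting $\eta(r)=H(0)-H(-2r)$, continuity at the shell requires
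\be
\psi=B\eta,\qquad (B\eta)(r)\equiv\int_0^rds\,\eta'(s)P_\ell(1-2s/r).
\ee
The operator $B$ commutes with dilations and acts on powers as
\be
Br^q=b(q)r^q,\qquad b(q)=\prod_{k=1}^\ell\frac{k-q}{k+q}.
\ee
Its transpose with respect to $dr$ is $A=A_1\cdots A_\ell$, where
\be
(A_kX)(r)=-X(r)+2kr^{k-1}\int_r^\infty ds\,s^{-k}X(s).
\ee
Because $Ar^{q-1}=r^{q-1}/b(q)$, the bounded solution of $\psi=B\eta$ is given by $\eta'=A\psi'$. Since $b(0)=1$, it has $H(-\infty)=0$.

Two further properties of $A$ are needed:
\begin{subequations}
\begin{align}
(A\psi')'&=A\left[\psi''-\ell(\ell+1)\psi/r^2\right],\label{Aa}\\
\iint dr_1dr_2\,(AX)^*(r_1)(AY)(r_2)\log\left|1-\frac{r_1}{r_2}\right|
&=\iint dr_1dr_2\,X^*(r_1)Y(r_2)\log\left|1-\frac{r_1}{r_2}\right|.\label{Ab}
\end{align}
\end{subequations}
The first is the Mellin transform of the identity
\be
\frac{q(q-1)}{b(q)}=\frac{q(q-1)-\ell(\ell+1)}{b(q-1)}.
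\ee
For the second, use $\log r$ as the variable. Acting on $rX$, the operator $A$ is a convolution with an exponentially decaying kernel. It is unitary because $|b(i\nu)|=1$ for real $\nu$, and it commutes with convolution by the logarithm.

Outside the shell a change in $\tau$ is a time translation, so $\dot h=-h'$ and $\dot\psi=-\partial_v\psi$. Equations~\eqref{wave} and~\eqref{Aa} then give, for $v\ne0$,
\be
\dot H'(v)=-H''(v)-\frac M2\,\theta(-v)\,(A\cS\psi)(-v/2).
\label{Hdot}
\ee
The term $H''$ does not contribute to~\eqref{NT}. Indeed $T(0)=0$, so the jump of $H'$ at $v=0$ produces no boundary term. An integration by parts leaves the principal value of $\iint H'(v_1)^*H'(v_2)/(v_1-v_2)$, which is purely imaginary. Therefore
\be
\dot N=\frac{2M}\pi\,\re\!\int dr\,(A\cS\psi)^*
\left[\int dr_2\,(A\psi')(r_2)\log\left|1-\frac r{r_2}\right|
+\int_0^\infty dv\,h'(v)\log\left(1+\frac{2r}v\right)\right].
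\label{split}
\ee

In the first term, both factors of $A$ are removed by~\eqref{Ab}. With $\varphi=\psi/r$,
\be
\int dr_2\,\psi'(r_2)\log\left|1-\frac r{r_2}\right|=r\;{\rm P}\!\!\int dr_2\,\frac{\varphi(r_2)}{r-r_2},\qquad
r\,\cS\psi=(r\varphi')'+(\lambda-1)\frac\varphi r .
\ee
We integrate the term $(r\varphi')'$ by parts. Taking the real part symmetrizes the kernels, replacing $r/(r-r_2)$ by $1/2$ and $1/[r(r-r_2)]$ by $-1/(2rr_2)$. The real part of the first term is thus
\be
-\frac12\left|\int dr\,\varphi'\right|^2+\frac{1-\lambda}2\left|\int dr\,\frac\varphi r\right|^2 .
\ee
The first integral is zero because $\varphi$ vanishes at the horizon and at infinity.

In the second term of~\eqref{split} we transpose $A$ and use Neumann's integral for the Legendre function,
\be
B\log\left(1+\frac{2r}v\right)=\int_{-1}^1\frac{dx\,P_\ell(x)}{1+v/r-x}=2Q_\ell\!\left(1+\frac vr\right).
\ee
Moving $\cS$ onto $Q_\ell$ by parts, we arrive at
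\be
\boxed{\;\dot N=(1-\lambda)\frac M\pi\left|\int_{2M}^\infty\!dr\,\frac{\psi}{r^2}\right|^2
+\frac{4M}\pi\,\re\!\int_{2M}^\infty\!dr\int_0^\infty\!dv\;\psi^*(r)\,h'(v)\,\cS Q_\ell\!\left(1+\frac vr\right).\;}
\label{rate}
\ee

The steps after~\eqref{Hdot} treat $\psi$ as vanishing near $r=2M$. To justify this, multiply $\psi$ by a smooth function of $r_*/R$ that is zero for $r_*<-2R$ and one for $r_*>-R$. Keep $h$ fixed and define $\dot\psi'$ by~\eqref{wave}. The equality of the right hand sides of~\eqref{NT} and~\eqref{rate} then holds exactly as derived. Now
\be
\psi'dr=\partial_{r_*}\psi\,dr_*,\qquad \dot\psi'dr=\tfrac12(\partial_{r_*}^2\psi-V_{\rm eff}\psi)\,dr_* .
\ee
As $R\to\infty$, the changes in these densities tend to zero as rapidly decreasing functions of $r_*$. Apart from its integrable singularity, $\log|r_1-r_2|$ grows at most linearly in the $r_*$ coordinates. Both sides therefore converge, and~\eqref{rate} holds without the cutoff.

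Equation~\eqref{rate} is exact for all $\ell$ and $\tau$, and involves only one classical solution in the static exterior. If $V_{\rm eff}=0$, then $h=0$, $\lambda=0$, and $\psi=g_\tau$, so it reduces to the mirror result~\eqref{rankone}. {\it For the scalar field with its true potential, the mirror term cancels identically. The whole production rate, including the late time Hawking rate, is interference between the wave that crosses the shell and the backscattered wave.} For photons both terms are present.

As a check, set $\ell=0$ and $\lambda=1$, and insert the flat space values $\psi=g_\tau(-2r)-g_\tau(0)$ and $h=-g_\tau$ in the integral. This gives $\dot N=(4M/\pi)|g'_\tau(0)|^2$. Its integral over $\tau$ is $\int d\w\,|G|^2\,2M\w/\pi$, which is the known low frequency Hawking value with graybody factor $16M^2\w^2$~\cite{low}.

\section{Spectra resolved in time and frequency}

\subsection{The Schwarzschild mirror}

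Let $x=\w/\kappa$ and $\Nth(\w)=(e^{2\pi x}-1)^{-1}$. Since $\kappa(u-v_H)=-W-\log W$,
\be
\int du\,\sigma'e^{-i\w(u-v_H)}=\int_0^\infty\frac{dW\,(We^W)^{ix}}{(1+W)^2}=\Gamma(1+ix)(-ix)^{-ix}.
\label{FT}
\ee
To verify the last step, rotate the contour to the positive imaginary axis and replace $ix$ by $z$ in the first quadrant. An integration by parts gives $z\int dW\,W^{z-1}e^{zW}=\Gamma(1+z)(-z)^{-z}$, and one then lets $z\to ix$.

The squared modulus of~\eqref{FT} is $2\pi x\Nth$. Equation~\eqref{KL} gives $K=\int_0^\infty ds\,D(u_1-s,u_2-s)$, so~\eqref{rankone} integrates to
\be
\boxed{\;N(\tau)=\int_{-\infty}^\tau\frac{ds}{2\pi}\left|\int_0^\infty d\w\,G(\w)\sqrt{\Nth(\w)}\;e^{i[\vartheta(\w)+\w s]}\right|^2,\;}
\label{closed}
\ee
with
\be
\vartheta(\w)=\arg\Gamma(1+ix)-x\log x-\w v_H .
\ee

This formula extends to every square integrable $G$ with compact support in $(0,\infty)$. To see this, approximate $G$ by smooth packets with supports in a common compact set. Applied to their differences, \eqref{closed} shows that the coefficients $\beta(\w')$ form a Cauchy sequence in $L^2$. They also converge pointwise to the coefficient for $G$.

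The inner integral in~\eqref{closed} is a nonzero entire function of $s$. Using Plancherel's theorem, we conclude that {\it for every such packet $N(\tau)$ increases strictly from zero to the Planck value $\int d\w\,|G|^2\Nth$.}

The packets used in~\cite{Hawking,GAE} have $G=\epsilon^{-1/2}$ for $j\epsilon\le\w\le(j+1)\epsilon$ and $\tau=2\pi n/\epsilon$. Thus the monotonicity seen numerically in~\cite{GAE} holds for every $j\ge1$ and every width $\epsilon$. Integrating by parts in $\w$ at large $s$ gives
\be
N_{j\infty}-N_{jn}=\frac{\Nth(j\epsilon)+\Nth((j+1)\epsilon)}{4\pi^2n}+O(n^{-2}),
\ee
in agreement with the late time result of~\cite{ACFG}.

Equation~\eqref{closed} also assigns an onset time to each frequency. The ratio $\dot N/N(\infty)$ is a probability density in $\tau$. For real smooth $G$, its mean is the average with weight $G^2\Nth$ of
\be
u_\w=-\frac{d\vartheta}{d\w}=v_H+\frac1\kappa\left[1+\log x-\re\frac{\Gamma'(1+ix)}{\Gamma(1+ix)}\right].
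\ee
One finds
\be
\kappa\frac{du_\w}{dx}=\frac1x-\sum_{k=1}^\infty\frac{2kx}{(k^2+x^2)^2},
\ee
which is positive by Mathieu's inequality, $\sum_k2k/(k^2+x^2)^2<1/x^2$~\cite{Berg}. Lower frequencies therefore always turn on first. The onset time rises from $-\infty$ at $\w=0$ to $v_H+1/\kappa$ as $\w\to\infty$.

\subsection{Mirrors for other black holes}

Now let $f(r)$ be smooth on $[r_h,\infty)$, with a simple zero at $r_h$ and $f>0$ beyond it. Assume that $f-1=O(1/r)$, with the corresponding decay for three derivatives. We next show that {\it the following statements about the (1+1)D null shell, or its mirror, are equivalent:}
\begin{enumerate}
\item[(a)] {\it $N(\tau)$ is nondecreasing for every smooth packet.}
\item[(b)] {\it The kernel $D$ is positive semidefinite, so that the variance of every smeared field is nondecreasing.}
\item[(c)] {\it There is a positive measure $\mu$ on $(-\infty,r_h]$ such that}
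\be
f(r)=1-\int\frac{d\mu(s)}{r-s}.
\label{Pick}
\ee
\end{enumerate}

First we bound $D$. The derivative $\partial_{r_1}\partial_{r_2}L$ equals $f'''/6$ at some point between $r_1$ and $r_2$. It also equals
\be
\frac{f'(r_1)+f'(r_2)}{(r_1-r_2)^2}-2\,\frac{f(r_1)-f(r_2)}{(r_1-r_2)^3}.
\ee
Use the first form when the radii are within a factor of two, and the second otherwise. Since $dr/du=-f/2$ on the shell, \eqref{DL} gives
\be
|D|\le C\,w(u_1)w(u_2),\qquad w=f/r^2 .
\ee
The quadratic form defined by $D$ is therefore continuous on $L^1(w\,du)$, and (b) implies (a).

For the converse it is enough that the multiples of smooth packets be dense in this space. Suppose that a bounded function $a$ satisfies $\int du\,a\,w\,g=0$ for all of them. Then the Fourier transform of $aw$ vanishes on a half line. But $w$ is integrable and decays exponentially as $u\to\infty$, because the zero of $f$ is simple. The transform is thus analytic in a strip adjoining the real axis and continuous up to the axis. It must vanish identically, so $a=0$. This proves the density, and (a) implies (b).

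Integrating~\eqref{DL} by parts shows that (b) is equivalent to
\be
\iint dr_1dr_2\,X(r_1)X^*(r_2)L\ge0
\ee
for all test functions with $\int dr\,X=0$. The constraint can be dropped, since it can be met by subtracting a bump at a radius that is sent to infinity, where $L\to0$. Hence (b) says that $L$ is a positive semidefinite kernel on $(r_h,\infty)$.

By Loewner's theorem~\cite{Loewner} this holds if and only if $f$ is operator monotone, which means equivalently that $f$ continues analytically from this interval to the upper half plane with ${\rm Im}f\ge0$. The Nevanlinna representation of such a function, together with $f(\infty)=1$, is~\eqref{Pick}. This completes the proof.

Schwarzschild is the case in which $\mu$ is a single point mass. A rational function satisfies~\eqref{Pick} only if all its poles are real and simple. The condition therefore fails in each of these cases:
\begin{itemize}
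\item Reissner--Nordstr\"om~\cite{RN}, $f=1-2M/r+Q^2/r^2$, for any $0<|Q|<M$;
\item Kerr on its axis~\cite{Kerr}, $f=1-2Mr/(r^2+a^2)$, for any $0<|a|<M$;
\item Schwarzschild in $d\ge5$ dimensions, $f=1-(r_h/r)^{d-3}$.
\end{itemize}
For each of these mirrors there are packets whose occupation number decreases over some interval of time.

\subsection{Overshoot in (3+1)D}

We return to the (3+1)D null shell with $\ell\ge1$ and $\lambda=0$ or $1$. Fix any smooth packet and let $M\to0$, which is equivalent to scaling the packet to low frequencies.

Two standard results are used. The first is Hawking's late time limit~\cite{Hawking},
\be
N(\infty)=\int d\w\,|G|^2\gamma_\ell\Nth ,
\ee
where $\gamma_\ell$ is the graybody factor. The second is the low frequency behavior of the stationary modes~\cite{low}. As $M\to0$, $\gamma_\ell=O((M\w)^{2\ell+2})$, and the {\it out} modes tend to the regular flat space modes, locally uniformly in $r>0$ and $\w>0$. In particular $N(\infty)=O(M^{2\ell+1})$.

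To bound $N$ from below, let $\tilde g(v)$ be a smooth incoming packet of the form~\eqref{packet} with amplitude $\tilde G$, and define
\be
\tilde\beta(\tau)=2\int dv\,H'(v)\left[\tilde g_\tau(v)-\tilde g_\tau(0)\right].
\ee
Up to a phase this is the component of $H$ along $\tilde g_\tau^*$, so $N\ge|\tilde\beta|^2$. Differentiate using~\eqref{Hdot}, with the same cutoff at the horizon as before. After an integration by parts, the term $H''$ cancels the one from the derivative of $\tilde g_\tau$. What remains is
\be
\frac{d\tilde\beta}{d\tau}=2M\int_{2M}^\infty dr\,\psi\,\cS\Psi[\tilde g_\tau].
\label{betadot}
\ee
Here $\Psi[\tilde g]=B[\tilde g(0)-\tilde g(-2r)]$ is the value at $v=0$ of the regular flat space solution with incoming data $\tilde g$.

The Killing energy crossing the shell cannot exceed the total energy of the classical solution. Thus
\be
\ell(\ell+1)\int_{2M}^\infty dr\,\frac{|\psi|^2}{r^2}\le2\int du\,|g'|^2 ,
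\ee
uniformly in $M$ and $\tau$. Together with the convergence of the modes, this shows that $\psi\to(-1)^{\ell+1}\Psi[g_\tau]$ weakly in $L^2(dr/r^2)$.

The function $r\,\cS\Psi[\tilde g_\tau]$ is square integrable, being $O(r^{\ell-1})$ at the origin and $O(r^{-2})$ at infinity. Its norm is bounded on bounded intervals of $\tau$. We can therefore take the limit in~\eqref{betadot} and integrate over $\tau$:
\be
\lim_{M\to0}\frac{\tilde\beta(\tau_2)-\tilde\beta(\tau_1)}{2M}=(-1)^{\ell+1}\int_{\tau_1}^{\tau_2}d\tau\,J(\tau),\qquad
J=\int_0^\infty dr\,\Psi[g_\tau]\,\cS\Psi[\tilde g_\tau].
\label{limit}
\ee

The integrand of $J$ is analytic and $O(|r|^{-3})$ in the first quadrant, so the contour can be rotated to $r=is$. There $\Psi[e^{-i\w v}]=s\varphi_\w(s)$, with $\varphi_\w=2\w e^{-\w s}i_\ell(\w s)$ and $i_\ell$ the modified spherical Bessel function. One finds
\begin{subequations}
\begin{align}
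J&=\iint\frac{d\w\,d\w'}{4\pi\sqrt{\w\w'}}\,G(\w)\tilde G(\w')\,e^{i(\w+\w')\tau}I(\w,\w'),\\
I&=\int_0^\infty ds\left[s\,\partial_s\varphi_\w\,\partial_s\varphi_{\w'}+(1-\lambda)\frac{\varphi_\w\varphi_{\w'}}s\right].
\end{align}
\end{subequations}
If $J$ vanished for all $\tau$ and all $\tilde G$, then $G(\w)I(\w,\w')$ would vanish identically. This is impossible because $I(\w,\w)>0$. Hence $\tilde G$, $\tau_1$, and $\tau_2$ can be chosen so that the limit~\eqref{limit} is nonzero. At one of these two times $|\tilde\beta|$ is at least a constant multiple of $M$.

We have shown that {\it for every $\ell\ge1$ and every smooth packet, of scalars or of photons, there is a $c>0$ such that for all sufficiently small $M$}
\be
\boxed{\;\sup_\tau N(\tau)\ge c\,M^2,\qquad\text{whereas}\qquad N(\infty)=O(M^{2\ell+1}).\;}
\label{overshoot}
\ee
The occupation number thus exceeds its Hawking value by a factor that grows at least as fast as $M^{1-2\ell}$, and afterwards falls. The Schwarzschild mirror has no such burst.

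\section{Energy flux}

In (1+1)D, Eq.~\eqref{noise} gives $F=(4\pi)^{-1}\int dv\,m\,(\partial_ur^{-1})^2$, which is nonnegative for every Vaidya collapse considered in Sec.~IIA. For the null shell, the diagonal of~\eqref{rankone} is
\be
F'(u)=\frac{\kappa^3}{4\pi}\frac{W^2}{(1+W)^6},
\ee
as found in~\cite{GAE}. At early times $F\simeq M/(3\pi|u|^3)$.

We compare this with the s-wave of the (3+1)D scalar field. Let $g$ be a real test function supported in $-c_0\Lambda\le u\le-\Lambda$, with $c_0>1$ fixed and $\Lambda\gg M$. Set $\delta=(M/\Lambda)\log(\Lambda/M)$ and $\|g\|=\int du\,|g|$. Outside the shell the classical solution vanishes for $u>-\Lambda$, and otherwise obeys
\be
\psi(u,v)=g(u)-\frac14\int_u^{-\Lambda}du_2\int_v^\infty dv_2\,V_{\rm eff}\,\psi .
\ee
In this region $V_{\rm eff}=16M(v-u)^{-3}[1+O(\delta)]$. Its double integral is $O(M/\Lambda)$, so the iteration converges and gives
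\begin{subequations}
\label{Born}
\begin{align}
\psi&=g(u)+O\!\left(M\|g\|/\Lambda^2\right),\\
h'(v)&=4M\int du\,\frac{g(u)}{(v-u)^3}+O\!\left(\frac{\delta M\|g\|}{\Lambda(v+\Lambda)^2}\right).
\end{align}
\end{subequations}
Differentiating the integral equation shows that $\psi'=O(r^{-2})$ and $\psi''=O(r^{-3})$ on the shell, and that $h''=O(v^{-3})$. This decay is sufficient for the derivation of~\eqref{rate}, with $N$ now the excess variance, which differs from the value given by~\eqref{Nlog} only by a constant.

Substitute~\eqref{Born} into~\eqref{rate}, using $2Q_0(1+v/r)=\log(1+2r/v)$ and $2r=|u|[1+O(\delta)]$ on the shell. The errors are integrable because $|\cS Q_0|\le Cr^{-3}\log(2+r/v)$, with one more inverse power of $r$ for its radial derivative. They are bounded by a multiple of $\|g\|^2$, so they bound the kernel pointwise. With $y_i=|u_i|$, the result is
\begin{subequations}
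\begin{align}
D(u_1,u_2)&=\frac{4M^2}\pi\left[j(y_1,y_2)+j(y_2,y_1)\right]+O(\delta M^2/\Lambda^5),\label{Dearly}\\
j(y_1,y_2)&=\int_0^\infty\frac{dv}{(y_2+v)^3}\left[\partial_{y_1}\frac1{y_1}\partial_{y_1}+\frac1{y_1^3}\right]\log\left(1+\frac{y_1}v\right).
\end{align}
\end{subequations}
The function $j$ is homogeneous of degree $-5$, and
\be
j(1,1)=\int_0^\infty\frac{dv}{(1+v)^3}\left[\log\left(1+\frac1v\right)-\frac1{1+v}-\frac1{(1+v)^2}\right]=\frac34-\frac13-\frac14=\frac16 .
\ee
Thus $F'(u)\simeq4M^2/(3\pi|u|^5)$, and {\it the s-wave luminosity begins as}
\be
F(u)-F(-\infty)=\frac{M^2}{3\pi u^4}\left[1+O\!\left(\frac M{|u|}\log\frac{|u|}M\right)\right].
\label{early}
\ee
The mirror overestimates this growth by a factor of $|u|/M$. Interestingly, \eqref{early} has the same power and coefficient as the late time deficit below the Hawking luminosity found in~\cite{SZAF}.

Although its diagonal is positive, the kernel~\eqref{Dearly} is not positive semidefinite. For $g(-y)=y^{3/2}a(\log y)$, the quadratic form of $j$ is a convolution in $\log y$. With $q=3/2+i\nu$, its symbol is
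\be
\int_0^\infty dy\,y^qj(y,1)=\frac{\pi(q-1)^2}{(q-2)\sin\pi q}\int_0^\infty\frac{dv\,v^{q-2}}{(1+v)^3}
=\frac{\pi^2(q-1)^2(3-q)}{2\cosh^2\pi\nu}.
\ee
The real part is $\pi^2(3-4\nu^2)/(16\cosh^2\pi\nu)$, which is negative for $\nu^2>3/4$. Some real compactly supported $a$ therefore makes the form negative. After it is scaled to large $\Lambda$, the variance of the corresponding smeared field decreases with time. Hence property (b) of Sec.~IIIB fails even for the s-wave.

\section{Conclusions}

We have found the history of particle production for the collapsing null shell and its mirror in the explicit form~\eqref{closed}. It proves that the approach to the Planck spectrum is monotonic for all wave packets. Among null shell black holes with a nondegenerate horizon, this property holds exactly for the metrics~\eqref{Pick}, and it is destroyed by any nonzero charge or spin.

In (3+1)D we have derived the exact rate~\eqref{rate} with the effective potential included. For a scalar field the potential cancels the term that constitutes the mirror's radiation and replaces it with an interference term. As a result the approach to equilibrium differs qualitatively from that of the mirror. The occupation numbers overshoot at low frequency for every $\ell\ge1$, and the early s-wave luminosity is of second order in $M$.

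For $\ell=0$ we have shown that monotonicity fails for the fluctuations of the field. We have not determined whether it also fails for the s-wave particle number. Equation~\eqref{rate} reduces that question to one about classical scattering in Schwarzschild spacetime.

\end{document}
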